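\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Aff}{\mathrm{Aff}}

\title{Point sets with few directions lie in linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite non-collinear set in the affine plane over a field of characteristic $p$, and suppose that $A$ determines $d+1$ directions. We prove that if $|A|\ge(2+2/p)d$, then the affine span of $A$ over some finite subfield $\F_t$ determines no new direction and has at most $td$ points. The constant $2+2/p$ cannot be lowered below $2$. It follows that a non-collinear set of at most $q$ points in $\F_q^2$ determines at least $|A|/\max\{r,3\}+1$ directions, where $r$ is the order of the largest proper subfield. This is sharp for $r\ge3$, and improves Dona's bound of about $|A|/\sqrt q$. We also extend the Rudnev--Shkredov theorem on growth in $\Aff(\F_p)$ to all fields with no loss in the exponents.
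\end{abstract}

\section{Introduction}

For a field $F$ and $A\subseteq F^2$, let $D(A)\subseteq F\cup\{\infty\}$ be the set of slopes of the lines joining two points of $A$.

\subsection*{Previous results}

Let $q=p^e$, and let $A\subseteq\F_q^2$ be non-collinear with $|A|\le q$. If $q=p$, then $|D(A)|\ge(|A|+3)/2$ by a theorem of Sz\H onyi \cite{Szo}. If $|A|=q$ and $|D(A)|<(q+3)/2$, then $A$ is an affine subspace over a subfield $\F_t$, and $q/t+1\le|D(A)|\le(q-1)/(t-1)$. This is due to Blokhuis, Ball, Brouwer, Storme and Sz\H onyi \cite{BBBSS} and Ball \cite{Ball}, with a last case settled recently by Sziklai \cite{Sz1}.

Much less is known when $e>1$ and $|A|<q$. Fancsali, Sziklai and Tak\'ats \cite{FST} proved a lower bound of about $|A|/(t+1)$. Their $t$ is a power of $p$ defined through the R\'edei polynomial, and it is not shown to be the order of a subfield. Dona \cite{Dona} deduced that
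\begin{equation}\label{eq:dona}
|D(A)|>\frac{|A|}{p^{e/2}}\quad(e\text{ even}),\qquad
|D(A)|>\frac{|A|}{p^{(e-1)/2}+1}\quad(e\text{ odd}).
\end{equation}
To our knowledge these are the best general bounds, and there has been no structure theorem for sets of arbitrary size; see the discussion in \cite{Moh}.

\subsection*{New results}

Put $c_p=2+2/p$.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic $p>0$, and let $A\subseteq F^2$ be a finite non-collinear set with
\[
|A|\ge c_p\,(|D(A)|-1).
\]
Then $F$ has a finite subfield $\F_t$ such that the $\F_t$-affine span $\Lambda$ of $A$ satisfies
\[
D(\Lambda)=D(A)\qquad\text{and}\qquad
\frac{|\Lambda|}{t}+1\le|D(A)|\le\frac{|\Lambda|-1}{t-1}.
\]
\end{theorem}

The constant $c_p$ cannot be replaced by any constant less than $2$. Indeed, for a finite subgroup $H\le F^*$, the well-known example $A=\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times H)$ has $D(A)=(-H)\cup\{0,\infty\}$, so $|A|=2(|D(A)|-1)-1$. Its span is $V\times V$, where $V$ is the span of $H$, and $D(V\times V)\supseteq V$. So the conclusion fails unless $H\cup\{0\}$ is a field.

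\begin{corollary}\label{cor:bound}
Let $q=p^e$ with $e\ge2$, and let $r$ be the order of the largest proper subfield of $\F_q$.
\begin{enumerate}
\item[(a)] Every non-collinear $A\subseteq\F_q^2$ with $|A|\le q$ satisfies
\[
|D(A)|\ge\frac{|A|}{\max\{r,3\}}+1 .
\]
If $r\ge3$, equality is attained for each of the sizes $|A|=r^2,r^3,\dots,q$.
\item[(b)] Let $p<n\le q$, and let $\delta_q(n)$ be the least number of directions determined by $n$ non-collinear points of $\F_q^2$. For each subfield $\F_t\subseteq\F_q$ with $t<n$, take the largest power of $t$ that is less than $n$, and let $\mu$ be the least of these powers. Then
\[
\min\{\mu,\,n/c_p\}\le\delta_q(n)-1\le\mu .
\]
\end{enumerate}
\end{corollary}

For odd $e$ we have $r\le q^{1/3}$, and for prime $e$ we have $r=p$. So (a) gains a power of $q$ over \eqref{eq:dona} for odd $e\ge5$. Part (b) determines $\delta_q(n)$ exactly whenever $n\ge c_p\mu$, and within a factor $c_p\le3$ in all cases.

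Theorem~\ref{thm:main} also applies to Cartesian products. If $B\subseteq\F_{p^2}$ lies in no affine $\F_p$-line, then $B\times B$ spans the whole plane over $\F_p$, so it determines at least $\min\{p^2,|B|^2/c_p\}$ finite directions. Mohammadi \cite{Moh} obtained $(|B|^2+1)/2$ in the range $p^{2/3}\ll|B|<p$ and raised the question of smaller sets.

Dona used \eqref{eq:dona} to study the group $\Aff(F)$ of maps $\xi\mapsto a\xi+b$, $a\ne0$. Let $\pi$ send such a map to $a$. Suppose that $A=A^{-1}\subseteq\Aff(\F_q)$ has no common fixed point, $|A|\le q$ and $|A^3|=C|A|$. Rudnev and Shkredov \cite{RS} proved $|\pi(A)|\le2C^4$ for $q=p$, and Dona proved $|\pi(A)|<(p^{\lfloor e/2\rfloor}+2)C^4$ in general. We remove the dependence on the field.

\begin{theorem}\label{thm:aff}
Let $F$ be any field, and let $A=A^{-1}\subseteq\Aff(F)$ be finite and nonempty with $|A^3|=C|A|$. Then at least one of the following holds.
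\begin{enumerate}
\item[(a)] The elements of $A$ have a common fixed point.
\item[(b)] $|\pi(A)|<3C^4$.
\item[(c)] The group $\langle A\rangle$ is finite, and its subgroup $V$ of translations satisfies
\[
1<|V|<|A|/2,\qquad V\subseteq A^8,\qquad |\pi(A)|\,|V|<\tfrac32C^3|A|.
\]
\end{enumerate}
\end{theorem}

In case (c), $V$ is a vector space over the field generated by $\pi(A)$. So for non-prime $q$, Dona's bound becomes $|\pi(A)|<\max\{3C^4,r\}$. Structure theorems with polynomial dependence on $C$ are known for linear groups in general \cite{EMPS}. The point of Theorem~\ref{thm:aff} is that the exponents of \cite{RS} hold over every field.

We do not know whether Theorem~\ref{thm:main} holds with $2$ in place of $c_p$, as it does for $q$ points in $\F_q^2$. That would make Corollary~\ref{cor:bound}(a) sharp for $r=2$ as well.

\subsection*{Method}

We express the first coordinate of the points of $A$ as a polynomial $P$ in their generic projection, and prove that $P$ is additive. Over $\F_p$, the numerator of $P$ and the differential expression in \eqref{eq:burgers} appear in Sziklai's paper \cite{Sz2}. Taking Frobenius roots of a relation and then differentiating goes back to R\'edei. It is central in \cite{BBBSS,Ball} and in Sziklai's work on blocking sets \cite{Sz3}. Those arguments use the fact that the set has at least $q$ points. We replace this input by an application of Max Noether's theorem (Lemma~\ref{lem:key}) and a descent controlled by heights (Lemma~\ref{lem:iterate}).

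\section{The interpolation polynomial}

Let $F$ be any field and let $A\subseteq F^2$ be finite and non-collinear. Put
\[
n=|A|,\quad D=D(A),\quad d=|D|-1\ge2,\quad K=F(Y),\quad
\Delta(Y)=\prod_{y\in D\setminus\{\infty\}}(Y-y).
\]
For $z=(a_z,b_z)\in A$ let $x_z=b_z-a_zY\in K$. These $n$ elements are distinct. So there is a unique $P\in K[X]$ of degree less than $n$ with $P(x_z)=a_z$ for all $z\in A$.

\begin{lemma}\label{lem:interp}
The polynomial $N=\Delta P$ lies in $F[X,Y]$ and has total degree at most $\deg\Delta$. It is not divisible by $Y-y$ for any $y\in D\setminus\{\infty\}$.
\end{lemma}

\begin{proof}
We use the following observation. Let $O\subset K$ be a discrete valuation ring, and let $\xi_z\in O$ $(z\in A)$ be distinct. Group the $\xi_z$ into classes by their residues, and choose a polynomial in $O[X]$ for each class. Then the polynomial of degree less than $n$ that agrees on each class with the chosen one lies in $O[X]$. This follows from the Chinese remainder theorem, because the products $\prod(X-\xi_z)$ over the separate classes are monic and pairwise comaximal in $O[X]$.

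By Lagrange's formula, all finite poles of the coefficients of $P$ lie in $D$. Let $y\in D$ be finite and take $O=F[Y]_{(Y-y)}$ and $\xi_z=x_z$. On the class with $x_z(y)=c$ we have $(Y-y)a_z=c-x_z$. Hence $(Y-y)P\in O[X]$, and so $N\in F[X,Y]$. Two points of $A$ on a line of slope $y$ have the same $x_z(y)$ and different $a_z$. Thus $P\notin O[X]$, that is, $Y-y\nmid N$.

Finally take the valuation ring $O$ at $Y=\infty$ and $\xi_z=x_z/Y$. The residue of $\xi_z$ is $-a_z$, so $a_z$ is constant on each class. Hence $P(YX)\in O[X]$. So the coefficient of $X^j$ in $N$ has degree at most $\deg\Delta-j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Assume that $\operatorname{char}F=p$ and $n\ge c_pd$. Until the last paragraph of this section, $F$ is algebraically closed. After an affine transformation we may assume that $(0,0)\in A$ and $\infty\notin D$. Then the $a_z$ are distinct and $\deg\Delta=d+1$. The letters $s,t,u$ denote powers of $p$ greater than $1$.

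\subsection{Notation and first reductions}

Let $a,b$ be indeterminates and put
\[
x=b-Ya,\qquad \cR=K[a,b]=K[x,a],\qquad \cR_t=F(Y^t)[a,b].
\]
The \emph{degree} and the \emph{coefficients} of an element of $\cR$ refer to the variables $a,b$. The field $F(Y^t)$ consists of the $t$-th powers in $K$.

Each $f\in\cR$ defines a function $A\to K$. We write $\equiv$ for equality of functions on $A$, and call $f$ \emph{$F$-valued} if its values on $A$ lie in $F$. The functions $z\mapsto a_z^{1/t}$ and $z\mapsto b_z^{1/t}$ are denoted by $a^{1/t}$ and $b^{1/t}$.

Let $\partial$ be differentiation in $Y$ with $a,b$ fixed. It commutes with evaluation on $A$, and its kernel in $\cR$ is $\cR_p$. For $Q\in K[X]$ we have $\partial(Q(x))=Q_Y(x)-aQ_X(x)$, where subscripts $X,Y$ denote partial derivatives. We use the $K$-subspaces
\[
\cL=K[x]+Ka,\qquad \cT_k=\{f\in K[x]+aK[x]:\deg f\le k\}.
\]

Given $f_1,\dots,f_k\in\cR$, let $\omega\in F[Y]$ be the least common denominator of their coefficients. The \emph{height} $h(f_1,\dots,f_k)$ is the largest $Y$-degree of $\omega,\omega f_1,\dots,\omega f_k\in F[a,b,Y]$. Any other common denominator gives an upper bound for it.

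Let $m=\deg P$. If $m\le1$, then $a-P(x)\equiv0$ is a nontrivial linear equation satisfied by $A$, so $A$ is collinear. Hence $m\ge2$.

Let $N_{d+1}$ be the homogeneous part of $N$ of degree $d+1$. The polynomial $\Delta a-N(x,Y)\in F[a,b,Y]$ vanishes on $A$ and has $Y$-degree at most $d+1$. Its coefficient of $Y^{d+1}$ is $a-N_{d+1}(-a,1)$. This has the $n>d+1$ roots $a_z$, so it is zero. Therefore
\begin{equation}\label{eq:top}
N_{d+1}=-XY^d,\qquad m\le d .
\end{equation}
Let $\varphi\in\cL$ be the $K$-multiple of $a-P(x)$ in which $b^m$ has coefficient $1$. Then $\varphi\equiv0$, and the same computation shows that $h(\varphi)\le d$.

\begin{lemma}\label{lem:indep}
\begin{enumerate}
\item[(a)] Let $f_0,f_1,f_2\in K[X]$ with $\deg f_0,\deg f_1<m$ and $\deg f_2\le m/p$. If $f_0(x)+af_1(x)+a^2f_2(x)\equiv0$, then $f_0=f_1=f_2=0$.
\item[(b)] Every $F$-valued $f\in\cT_{m/p}$ lies in $\cR_p$.
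\item[(c)] $\varphi\in\cR_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $f_0+Pf_1+P^2f_2$ has $n$ roots and degree at most $2m+m/p<n$, so it is zero. Since each $f_i$ has degree less than $\deg P$, each $f_i$ is zero.

(b) We have $\partial f\equiv0$, and (a) gives $\partial f=0$.

(c) Differentiating $a\equiv P(x)$ gives $P_Y(x)\equiv aP_X(x)$. As $2m-1<n$, it follows that
\begin{equation}\label{eq:burgers}
P_Y-PP_X=0.
\end{equation}
Comparing degrees gives $P_X\in K$. Also $\partial(a-P(x))=P_X\cdot(a-P(x))$ by \eqref{eq:burgers}. Hence $\partial\varphi=c\varphi$ for some $c\in K$, and the coefficient of $b^m$ shows that $c=0$.
\end{proof}

\subsection{Extracting roots}

\begin{lemma}\label{lem:root}
Every $f\in\cL\cap\cR_t$ has the form
\[
f=\tau(x)^t+\beta^ta+\gamma^tb\qquad(\tau\in K[X],\ \beta,\gamma\in K),
\]
with $\deg\tau\le(\deg f)/t$. The vector $\mathbf v=(\tau(x),\beta,\gamma)$ has height $h(f)/t$, and $\partial\mathbf v=0$ if and only if $f\in\cR_{pt}$. If $f$ is $F$-valued, then
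\begin{equation}\label{eq:root}
f^{1/t}\equiv\tau(x)+\beta a^{1/t}+\gamma b^{1/t}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge2$, the homogeneous part of $f$ of degree $j$ is $c_jx^j$ with $c_j\in K$. The coefficient of $b^j$ shows that $c_j\in F(Y^t)$. Suppose that $c_j\ne0$, and let $i\ge1$ be the largest power of $p$ dividing $j$. Then $p\nmid\binom ji$, so the coefficient of $a^ib^{j-i}$ shows that $Y^i\in F(Y^t)$. Thus $t\mid j$. This gives the stated form and \eqref{eq:root}. The other claims hold because the nonzero coefficients of $f$ are exactly the $t$-th powers of the nonzero coefficients of the entries of $\mathbf v$.
\end{proof}

If $\varphi\in\cR_t$, then $t\mid m$ by Lemma~\ref{lem:root}. By Lemma~\ref{lem:indep}(c) there is therefore a largest $s\ge p$ with $\varphi\in\cR_s$. For each $t\le s$, Lemma~\ref{lem:root} applied to $\varphi$ gives a vector $\mathbf g_t=(G_t(x),\beta_t,\gamma_t)$ with
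\begin{equation}\label{eq:G}
G_t(x)+\beta_ta^{1/t}+\gamma_tb^{1/t}\equiv0,\qquad h(\mathbf g_t)\le d/t,
\end{equation}
where $G_t$ is monic of degree $m/t$. Here $(\beta_t,\gamma_t)\ne(0,0)$, because $G_t$ has fewer than $n$ roots.

Call $t\le s$ \emph{admissible} if there are $w_1,w_2$ with
\begin{equation}\label{eq:w}
w_1,w_2\in\cT_{m/t},\qquad w_1\equiv a^{1/t},\qquad w_2\equiv b^{1/t}
\end{equation}
and $h(w_1,w_2)\le2d/t-2$. By Lemma~\ref{lem:indep}(a), at most one pair satisfies \eqref{eq:w}.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] $s$ is admissible.
\item[(b)] Let $t\le s$, and let $f\in\cL\cap\cR_t$ be $F$-valued with $\deg f<m$ and $f\notin\cR_{pt}$. Then some pair $w_1,w_2$ satisfies \eqref{eq:w}. If also $h(f)\le d/2$, then $t$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) put $f=\varphi$ and $t=s$. In both cases let $\mathbf v=(\tau(x),\beta,\gamma)$ be given by Lemma~\ref{lem:root}. Differentiating \eqref{eq:root} gives
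\begin{equation}\label{eq:diff}
\partial(\tau(x))+\beta'a^{1/t}+\gamma'b^{1/t}\equiv0,
\end{equation}
and $\partial(\tau(x))\in\cT_{m/t}$.

Suppose that $(\beta',\gamma')=c(\beta_t,\gamma_t)$ for some $c\in K$. By \eqref{eq:G}, \eqref{eq:diff} and Lemma~\ref{lem:indep}(a), we have $\partial(\tau(x))=cG_t(x)$. The coefficient of $b^{m/t}$ is $0$ or $1$ in $\tau(x)$, and is $1$ in $G_t(x)$. So $c=0$ and $\partial\mathbf v=0$, contradicting $f\notin\cR_{pt}$.

Thus $\beta_t\gamma'-\gamma_t\beta'\ne0$, and we can solve \eqref{eq:G} and \eqref{eq:diff} by Cramer's rule. This gives $w_1,w_2$ satisfying \eqref{eq:w}, such that $(1,w_1,w_2)$ is a $K$-multiple of the cross product $\mathbf g_t\times\partial\mathbf v$.

To bound the height, note that if $f_1,f_2\in F[a,b,Y]$ have $Y$-degree at most $k$, then $f_1\partial f_2-f_2\partial f_1$ has $Y$-degree at most $2k-2$. Write $\mathbf g_t=\mathbf p/\omega_0$ and $\mathbf v=\mathbf q/\omega_1$ with least common denominators. In case (a) we have $\mathbf v=\mathbf g_t$, and the cross product is a $K$-multiple of $\mathbf p\times\partial\mathbf p$. This has $Y$-degree at most $2d/t-2$. In case (b) it is a $K$-multiple of $\mathbf p\times(\omega_1\partial\mathbf q-\omega_1'\mathbf q)$. This has $Y$-degree at most $d/t+2h(f)/t-2$, which is at most $2d/t-2$ when $h(f)\le d/2$.
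\end{proof}

\subsection{The key lemma}

We use Max Noether's fundamental theorem \cite[\S5.5]{Ful} in the following form.

\begin{quote}
Let $E,F_1,F_2\in F[X,Y,W]$ be nonzero forms. Suppose that at every point of $\mathbb P^2$, after dehomogenizing, $E$ lies in the ideal generated by $F_1,F_2$ in the local ring. Then $E=E_1F_1+E_2F_2$, where each $E_i$ is zero or a form of degree $\deg E-\deg F_i$.
\end{quote}

The theorem is usually stated for coprime $F_1,F_2$. In general, the hypothesis implies that $\gcd(F_1,F_2)$ divides $E$, and one divides all three forms by it.

\begin{lemma}\label{lem:key}
If $t$ is admissible, then the elements $w_1,w_2$ in \eqref{eq:w} lie in $\cL$.
\end{lemma}

\begin{proof}
Let $H=h(w_1,w_2)\le2d/t-2$, and let $\omega$ be the least common denominator of $w_1,w_2$. Write
\[
\omega w_i=V_i(x,Y)+aU_i(x,Y),\qquad U_i,V_i\in F[X,Y].
\]
We must show that $U_1,U_2\in F[Y]$.

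\emph{Degree bounds.} For $j\ge1$, let $v(Y)X^j$ and $\tilde v(Y)X^{j-1}$ be the terms of $V_i$ and $U_i$ of the indicated $X$-degrees. The homogeneous part of $\omega w_i$ of degree $j$ is $x^{j-1}\bigl(vb+(\tilde v-Yv)a\bigr)$, and it has $Y$-degree at most $H$. So $\deg v\le H-j+1$ and $\deg\tilde v\le H-j+2$. Also $\deg V_i(0,Y)\le H$. Hence $U_i$ and $V_i$ have total degree at most $H+1$.

By Lemma~\ref{lem:indep}(b), $w_1,w_2\in\cR_p$, so $\omega$ is a $p$-th power. Let $\rho(Y)$ be the product of the $Y-y$ over the distinct roots $y$ of $\omega$. Then $\deg\rho\le H/p$.

\emph{An auxiliary curve.} By \eqref{eq:G} and Lemma~\ref{lem:indep}(a), we have $G_t(x)+\beta_tw_1+\gamma_tw_2=0$. Thus $\beta_tU_1+\gamma_tU_2=0$. Suppose for a contradiction that $U_1$ or $U_2$ has positive $X$-degree. By Gauss's lemma, some irreducible $Z\in F[X,Y]$ of positive $X$-degree then divides both. Put
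\[
B=\omega^tX-V_2^t+YV_1^t,\qquad J=U_2^t-YU_1^t .
\]
Both have total degree at most $k=t(H+1)+1$, and $Z^t\mid J$. Since $x\equiv w_2^t-Yw_1^t$, we have
\begin{equation}\label{eq:BJ}
X+a_zY-b_z\ \text{ divides }\ B-a_z^tJ\qquad(z\in A).
\end{equation}

Homogenize $B,J$ to forms $B^*,J^*$ of degree $k$, and $\rho,Z$ to forms $\rho^*,Z^*$ of their own degrees. Put $L_z=X+a_zY-b_zW$ and $R=\prod_{z\in A}L_z$.

\emph{Local membership.} We claim that $E=(\rho^*)^tB^*$ lies in the ideal $(R,(Z^*)^t)$ locally at every point $o\in\mathbb P^2$. We may assume that $R$ and $Z^*$ both vanish at $o$.

If $o$ lies on exactly one of the lines $L_z=0$, then $R$ and $L_z$ generate the same local ideal. By \eqref{eq:BJ} we have $B^*\in(L_z,J^*)$, and the claim follows.

Suppose that $o$ lies on at least two of the lines. The $a_z$ are distinct, so $o$ is an affine point $(c,y)$. Since $U_1(c,y)=0$, every line $L_z=0$ through $o$ satisfies $\omega(y)a_z^{1/t}=V_1(c,y)$. This holds for two different values of $a_z$, so $\omega(y)=0$ and $Y-y$ divides $\rho$. On each of these lines we have $(Y-y)a_z=c-X$. By \eqref{eq:BJ}, the polynomial
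\[
(Y-y)^tB-(c-X)^tJ
\]
vanishes on all of them. It is therefore a multiple of $R$ in the local ring at $o$. Hence $(Y-y)^tB$ lies in the local ideal $(R,Z^t)$, and the claim is proved.

\emph{Conclusion.} We have
\[
\deg E\le t(H+1)+1+\frac{tH}p\le2d-t+1+\frac{2d-2t}{p}<c_pd\le n=\deg R .
\]
By Noether's theorem, $(Z^*)^t$ divides $E$. As $Z\nmid\rho$, we get $Z^t\mid B$. Then $Z$ divides $B_X=\omega^t$, which is impossible because $Z$ has positive $X$-degree.
\end{proof}

\subsection{Iteration}

Suppose that $Q_1,Q_2\in K[X]$ satisfy $Q_1(x)\equiv a^{1/u}$ and $Q_2(x)\equiv b^{1/u}$. Then the polynomial
\begin{equation}\label{eq:count}
X-Q_2^u+YQ_1^u
\end{equation}
vanishes at every $x_z$. It is nonzero, since its $X$-derivative is $1$.

From now on, $t$ is the \emph{least} admissible power of $p$, which exists by Lemma~\ref{lem:adm}(a). Let $w_1,w_2$ be as in \eqref{eq:w} and put $H=h(w_1,w_2)<2d/t$. By Lemma~\ref{lem:key}, $w_1,w_2\in\cL$.

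\begin{lemma}\label{lem:iterate}
For every $j\ge0$, each of the functions $a^{1/t^j}$ and $b^{1/t^j}$ is given on $A$ by some $f\in\cL\cap\cR_t$ with $\deg f\le m/t$ and $h(f)\le tH/(t-1)$.
\end{lemma}

\begin{proof}
For $j=0$ take $f=a$ or $f=b$, recalling that $t\mid m$. Given $f$ for the index $j$, write $f=\tau(x)^t+\beta^ta+\gamma^tb$ by Lemma~\ref{lem:root}, and put
\[
g=\tau(x)+\beta w_1+\gamma w_2 .
\]
Then $g\in\cL$, $g\equiv f^{1/t}$, $\deg g\le m/t$, and
\[
h(g)\le\frac{h(f)}t+H\le\frac{tH}{t-1}.
\]
It remains to prove that $g\in\cR_t$. By Lemma~\ref{lem:indep}(b), $g\in\cR_p$. So if $g\notin\cR_t$, then $g\in\cR_u\setminus\cR_{pu}$ for some $u$ with $p\le u<t$.

If $u\ge3$, then $t\ge8$ and $h(g)\le2d/(t-1)<d/2$. By Lemma~\ref{lem:adm}(b), $u$ is admissible, contradicting the choice of $t$.

If $u=2$, then $p=2$ and $n\ge3d$. By Lemma~\ref{lem:adm}(b), the functions $a^{1/2}$ and $b^{1/2}$ are given by elements of $\cT_{m/2}$. Substituting $a\equiv P(x)$ expresses them as polynomials in $x$ of degree at most $3m/2-1$. Then \eqref{eq:count} gives $n\le3m-2<3d$, again a contradiction.
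\end{proof}

\subsection{Linearity}

Let $M$ be the $K$-span of the functions $a^{1/t^j},b^{1/t^j}$ $(j\ge0)$ on $A$. Let $\cV$ be the space of all $Q\in K[X]$ of degree less than $n$ such that the function $Q(x)$ lies in $M$. We claim that
\begin{equation}\label{eq:V}
\cV\subseteq KX+\operatorname{span}_K\{Q^t: Q\in\cV,\ \deg Q\le m/t\}.
\end{equation}
All polynomials on the right have degree less than $n$. So it is enough to represent each generator of $M$ by one of them.

By \eqref{eq:G}, $G_t\in\cV$. We also have
\[
b-Ya=x,\qquad \beta_t^ta+\gamma_t^tb\equiv-G_t(x)^t .
\]
Here $\beta_t^t+Y\gamma_t^t\ne0$, because $Y$ is not a $t$-th power in $K$. So on $A$, the functions $a$ and $b$ are $K$-linear combinations of $x$ and $G_t(x)^t$. By Lemmas~\ref{lem:iterate} and~\ref{lem:root}, every generator of $M$ has the form $\tau(x)^t+\beta^ta+\gamma^tb$ with $\deg\tau\le m/t$, and \eqref{eq:root} shows that $\tau\in\cV$. This proves \eqref{eq:V}.

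By \eqref{eq:V}, if $X^j$ with $j>1$ occurs in an element of $\cV$, then $t\mid j$ and $X^{j/t}$ also occurs in an element of $\cV$. No constant term occurs, because all functions in $M$ vanish at $(0,0)\in A$. Hence every element of $\cV$ has the form $\sum_ic_iX^{t^i}$, and so defines an $\F_t$-linear map $K\to K$.

Let $\Lambda$ be the $\F_t$-span of $A$. The map $z\mapsto x_z=b_z-a_zY$ is $\F_t$-linear and injective on $\Lambda$. Since $P\in\cV$, the identity $P(x_z)=a_z$ extends from $A$ to $\Lambda$:
\[
N(b_z-a_zY,Y)=a_z\Delta(Y)\qquad(z\in\Lambda).
\]
In particular $N(0,Y)=0$. Let $z\in\Lambda$ be nonzero. If $a_z=0$, then $N(b_z,Y)=0$. But by \eqref{eq:top} and $X\mid N$, the coefficient of $Y^d$ in $N(b_z,Y)$ is $-b_z\ne0$. So $a_z\ne0$, and substituting $Y=b_z/a_z$ gives $\Delta(b_z/a_z)=0$. Thus $D(\Lambda)=D$.

Since $w_1,w_2\in\cL$ have degree at most $m/t$, substituting $a\equiv P(x)$ gives $Q_1,Q_2\in\cV$ of degree at most $m$ with $Q_1(x)\equiv a^{1/t}$ and $Q_2(x)\equiv b^{1/t}$. The polynomial \eqref{eq:count} with $u=t$ is then $\F_t$-linear, so it vanishes at $x_z$ for all $z\in\Lambda$. Hence $|\Lambda|\le tm\le td$. On the other hand, each direction in $D$ accounts for at least $t-1$ nonzero vectors of $\Lambda$, so $|D|\le(|\Lambda|-1)/(t-1)$. This proves the theorem for algebraically closed fields.

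For general $F$, apply this over $\overline F$ and return to the original coordinates. We obtain $\F_t\subseteq\overline F$ and $\Lambda\subseteq\overline F^2$ with $D(\Lambda)=D(A)\subseteq F\cup\{\infty\}$. Let $z\in\Lambda\setminus A$. The lines joining $z$ to the points of $A$ are defined over $F$, and they are not all equal since $A$ is non-collinear. So $z\in F^2$. Thus $\Lambda\subseteq F^2$. As $\Lambda$ contains an affine $\F_t$-line, $\F_t\subseteq F$. \qed

\section{Proof of Corollary~\ref{cor:bound}}

We use a standard example. If $V\ne0$ is an $\F_t$-subspace of $\F_q$, then $\F_t\times V$ has $t|V|$ points and direction set $V\cup\{\infty\}$. Each line contains at most $|V|$ of its points.

(a) Let $n=|A|$ and $d=|D(A)|-1$. If $n<c_pd$, then $n<3d$. Otherwise Theorem~\ref{thm:main} applies. If $t=q$, then $\Lambda=\F_q^2$ and $d=q\ge n$. If $t<q$, then $n\le|\Lambda|\le td\le rd$. The sets $\F_r\times V$ give equality when $r\ge3$.

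(b) Write $\mu=t^i$, where $\F_t$ is a subfield, $i\ge1$ and $t^i<n\le t^{i+1}$. Take $|V|=t^i$. Any $n$ points of $\F_t\times V$ are non-collinear and determine at most $\mu+1$ directions.

Conversely, let $n$ non-collinear points determine $d+1$ directions, where $d\le n/c_p$. Theorem~\ref{thm:main} gives a subfield $\F_t$ and an integer $j\ge2$ with $n\le|\Lambda|=t^j$ and $t^{j-1}\le d<n$. So $t^{j-1}$ is the largest power of $t$ less than $n$, and $d\ge\mu$. \qed

\section{Proof of Theorem~\ref{thm:aff}}

Identify the map $\xi\mapsto a\xi+b$ with the point $(a,b)$, and put $n=|A|$. If $A$ lies on a vertical line, then $|\pi(A)|=1$ and (b) holds. If $A$ lies on another line, then there are $\xi,\eta\in F$ with $g(\xi)=\eta$ for all $g\in A$. Since $A=A^{-1}$, also $g(\eta)=\xi$. So either $\xi=\eta$ and (a) holds, or $n=1$ and (b) holds. We may therefore assume that $A$ is non-collinear.

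Let $S$ be the set of points of $F$ fixed by some non-identity element of $A^2$, and put $k=|S|$. Distinct $g,h\in A$ determine the finite slope $y$ exactly when $g(-y)=h(-y)$. So $S=-(D(A)\setminus\{\infty\})$, and $k=\deg\Delta\ge2$.

We first recall the conjugation argument of \cite{RS,Dona}. Let $\xi\in S$ be fixed by $g\in A^2\setminus\{1\}$, and put $\Sigma_\xi=\{hgh^{-1}:h\in A\}\subseteq A^4$. The map $hgh^{-1}$ has multiplier $\pi(g)\ne1$ and fixed point $h(\xi)$. So $\Sigma_\xi$ lies in one fibre of $\pi$ and has $|A\xi|$ elements, where $A\xi=\{h(\xi):h\in A\}$. Ruzsa's triangle inequality gives $|A|\,|A^{j+1}|\le|A^j|\,|A^3|$ for $j\ge3$. Therefore
\begin{equation}\label{eq:orbit}
|\pi(A)|\,|A\xi|\le|A\Sigma_\xi|\le|A^5|\le C^3n\qquad(\xi\in S).
\end{equation}

\emph{Case 1: $n\le2k$.} A non-identity map has at most one fixed point. So some $\xi\in S$ is fixed by at most $(|A^2|-1)/k<2C$ non-identity elements of $A^2$. The fibres of $h\mapsto h(\xi)$ on $A$ then have size less than $2C+1\le3C$. Thus $|A\xi|>n/(3C)$, and \eqref{eq:orbit} gives (b).

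\emph{Case 2: $n>2k$.} Let $N$ be as in Lemma~\ref{lem:interp}, and let $(a,b)\in A$. On the line $X=b-aY$ we have $N(X,Y)=a\Delta(Y)$. The map $(X,Y)\mapsto(-Y,-X)$ takes this line to the line of the inverse element $(1/a,-b/a)\in A$. So on the first line we also have $N(-Y,-X)=a^{-1}\Delta(-X)$. Hence the polynomial
\[
N(X,Y)\,N(-Y,-X)-\Delta(Y)\,\Delta(-X)
\]
has $n$ distinct linear factors. Its degree is at most $2k<n$, so it is zero.

By Lemma~\ref{lem:interp}, $N$ is coprime to $\Delta(Y)$. It follows that $N\in F[X]$, and then that $N=\varepsilon\Delta(-X)$ for some $\varepsilon\in F^*$. Thus $\varepsilon\Delta(aY-b)=a\Delta(Y)$ for all $(a,b)\in A$, so every element of $A$ permutes $S$. Since $k\ge2$, the group $\Gamma=\langle A\rangle$ acts faithfully on $S$ and is finite.

Identify the translation subgroup $V$ of $\Gamma$ with an additive subgroup of $F$. The group $\pi(\Gamma)$ is cyclic, and it is nontrivial because $S\ne\emptyset$. After conjugating by a translation, we may assume that a lift to $\Gamma$ of its generator fixes $0$. Then $\Gamma=\{\xi\mapsto\lambda\xi+v:\lambda\in\pi(\Gamma),\ v\in V\}$. For $\lambda\in\pi(\Gamma)\setminus\{1\}$, multiplication by $1-\lambda$ maps the finite group $V$ injectively into itself. So all the fixed points $v/(1-\lambda)$ lie in $V$, and $S\subseteq V$. As $S$ is invariant under $V$, we get $S=V$. In particular $1<|V|=k<n/2$.

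Two distinct affine maps agree at no more than one point. So for some $\xi\in S$ there are at most $n+n(n-1)/k$ pairs $(g,h)\in A\times A$ with $g(\xi)=h(\xi)$. By the Cauchy--Schwarz inequality,
\[
|A\xi|\ge\frac{nk}{n+k-1}>\frac23|V| .
\]
Now \eqref{eq:orbit} gives $|\pi(A)|\,|V|<\frac32C^3n$. Finally, $\Sigma_\xi$ fills more than half of a coset of $V$, so $V=\Sigma_\xi\Sigma_\xi^{-1}\subseteq A^8$. Thus (c) holds. \qed

\end{document}
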